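# Entanglement of two qubits via a mesoscopic system beyond the polarization bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two qubits can be entangled by coupling them to a mesoscopic system of $N$ spins and measuring its collective excitation. The known bound on the fidelity of such a parity measurement falls to $1/2$ as the spin polarization $p$ vanishes. We give a deterministic circuit that overcomes this bound. With one reading of a detector whose resolution is $L$ spin flips, its infidelity is at most $4\cos^{N/2}(\pi/2L)$ at every polarization, including zero. For a system made of two non-interacting halves, we find the optimal fidelity with this detector, exactly at $p=0$ and to leading order in the infidelity otherwise. Over all collective detectors, the coarsest useful resolution is of order $pN+\sqrt N$, and the circuit has the optimal error exponent when $L$ is a fixed fraction of $pN/2$. We also bound the fidelity under $T_1$ relaxation.

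---

We show that a mesoscopic system (MS) needs no polarization to entangle two qubits through a coarse-grained collective measurement. Each qubit changes the number of excitations in its half of the MS by a fixed amount, for almost every configuration of the spins. This amount may be far smaller than the thermal fluctuations. One two-outcome measurement followed by local gates then leaves the qubits in a Bell state, and no outcome is discarded.

Measuring a joint property of two qubits, such as their parity, can entangle them without a direct interaction [1]. This has been done with superconducting qubits and with nuclear spins [2], using detectors that resolve a single flip. Mirkamali, Cory and Emerson [3] relaxed this requirement by first amplifying the parity in an MS of $N$ spins with polarization $p$ (their $1-\epsilon$). For an evolution controlled by the parity alone, with no gate after the measurement, they proved a tight bound on the average Bell fidelity,

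$$
1-F\ \ge\ \Pr[X>N/2]+\tfrac12\Pr[X=N/2],\qquad X\sim\mathrm{Bin}\big(N,\tfrac{1-p}{2}\big). \tag{1}
$$

The right side is the weight of the less likely half of the spin configurations. It equals $1/2$ at $p=0$, tends to zero only if $p\sqrt N\to\infty$, and is $(1-p^2)^{N/2+o(N)}$ for fixed $0<p<1$. The same sum of eigenvalues limits measurements with a thermal pointer [4]. Mirkamali and Cory [5] later divided the MS into two non-interacting halves. They studied dipolar implementations numerically and found that a larger MS compensates for limited polarization.

Here we use this divided geometry, in which the measurement is the only quantum operation joining the two sides. We show that a local gate after the measurement removes the restriction (1), and we determine the limits that replace it. They depend on the resolution of the detector, which does not appear in Eq. (1).

Unpolarized spins have previously been used to carry a state from one qubit to another [6], whereas our two halves never interact. Collective measurements have also entangled the spins within an unpolarized ensemble [7]. Two further results are close in spirit to ours. One pure qubit makes a maximally mixed register useful for phase estimation [8]. A pure qubit that dephases becomes entangled with its environment exactly when the two conditional states of the environment differ [9].

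The paper proceeds in five steps. First, we define the general circuit and the resolution of a detector. Second, we present the protocol. Third, we find the optimal fidelity for a detector coupled linearly to the MS. Next, we optimize over all detectors of a given resolution. Finally, we treat $T_1$ relaxation, which Ref. [3] left open.

Side $A$ consists of the qubit $q_1$ and $n=N/2$ spins, and side $B$ consists of $q_2$ and the other $n$ spins. Each side starts in the state

$$
\rho_{\rm in}=|+\rangle\langle+|\otimes\Big(\frac{\mathbb 1+p\sigma_z}{2}\Big)^{\otimes n},\qquad 0\le p<1. \tag{2}
$$

Its nonzero eigenvalues are $c_1\ge\dots\ge c_d$, where $d=2^n$. A unitary evolution $U_A\otimes U_B$ is followed by one measurement of the total excitation number $J=J_A+J_B=\sum_m m\,\Pi(m)$, and then by post-processing. In the upper bounds, the post-processing may be any local operation with classical communication (LOCC). The fidelity $F$ is the overlap of the final two-qubit state with $|e_+\rangle=(|00\rangle+|11\rangle)/\sqrt2$, averaged over all outcomes.

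As in Ref. [5], the measurement operators are $M_\alpha=\sum_m\mu_\alpha(m)\Pi(m)$, where each $\vec\mu(m)$ is a complex unit vector. For a positive integer $L$, we say that the detector has *resolution* $L$ if

$$
\mathrm{Re}\,\langle\vec\mu(m),\vec\mu(m+1)\rangle\ \ge\ \cos\theta\quad\text{for all }m,\qquad \theta:=\frac{\pi}{2L}. \tag{3}
$$

Such a detector cannot distinguish with certainty two excitation numbers that differ by less than $L$.

The main example is the *linear detector* of Ref. [3], an apparatus qubit that evolves under $e^{-i\theta J\otimes\sigma_y}$ and is then read out. It has $M_0=\cos\theta J$ and $M_1=\sin\theta J$. Let $R=e^{2i\theta J_A}$, and use the same symbol for the corresponding rotation of side $B$. Then

$$
M_\alpha=i^\alpha e^{-i\theta J}\,\frac{\mathbb 1+(-1)^\alpha R\otimes R}{2}. \tag{4}
$$

The protocol reads a configuration $x\in\{0,1\}^n$ of one half as a walk, $S_j=\sum_{i\le j}(-1)^{x_i}$. Call $x$ *good* if the walk reaches $+L$ or $-L$. Let $\tau$ be the first step at which it does so, and set $\tau=n$ if it never does. Let $\bar x$ be $x$ with its first $\tau$ spins flipped.

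This flip reflects the first $\tau$ steps of the walk and leaves $\tau$ unchanged. Hence $x\mapsto\bar x$ is its own inverse, and

$$
U|0,x\rangle=|0,x\rangle,\qquad U|1,x\rangle=|1,\bar x\rangle \tag{5}
$$

defines a unitary gate, which we apply on each side. The map is an instance of the reflection principle [10], and Knuth used a similar flip to balance binary words [11].

*For every good configuration, the gate changes the excitation number $|x|$ by exactly $\pm L$.* Since $e^{\pm2i\theta L}=-1$,

$$
U^\dagger RU\,|+,x\rangle=e^{2i\theta|x|}\,|-,x\rangle\qquad(x\text{ good}). \tag{6}
$$

After the measurement we apply the collective rotation $e^{i\theta J}$ and then $U^\dagger\otimes U^\dagger$. For good configurations $x$ and $y$ of the two halves, Eqs. (4) and (6) give the unnormalized state

$$
\frac{i^\alpha}{2}\Big(|{+}{+}\rangle+(-1)^\alpha e^{2i\theta|x|}e^{2i\theta|y|}\,|{-}{-}\rangle\Big)\otimes|x,y\rangle. \tag{7}
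$$

The qubits are now maximally entangled, with a phase that fluctuates thermally. This phase is a product of two factors, each stored on one side. Each side removes its factor by applying a Hadamard gate to its qubit and then $R^\dagger$ conditioned on the qubit being in $|1\rangle$. A final $\sigma_z^\alpha$ on $q_1$ gives $|e_+\rangle\otimes|x,y\rangle$.

The circuit can fail only if a configuration is not good. If $s$ is the probability of this for one half, then $F\ge(1-s)^2\ge1-2s$. Define $\kappa=\operatorname{artanh}p$ and

$$
I_p(\ell)=\frac{1+\ell}{2}\ln\frac{1+\ell}{1+p}+\frac{1-\ell}{2}\ln\frac{1-\ell}{1-p}.
$$

Appendix A shows that

$$
s\le2\cos^n\theta\,\min\big\{1,\ \cosh(\kappa L)(1-p^2)^{n/2}\big\},
\qquad s\le e^{-nI_p(L/n)}\ \text{ if }L\le pn. \tag{8}
$$

In particular, at every polarization,

$$
1-F\ \le\ 4\cos^{N/2}\Big(\frac{\pi}{2L}\Big)\ \le\ 4\exp\Big(-\frac{\pi^2N}{16L^2}\Big). \tag{9}
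$$

Equations (8) and (9) improve on Ref. [3] in three regimes.

- If single flips can be resolved, as Eq. (1) permits, we take $L=1$ and obtain $F=1$ for every even $N$ and every $p$.
- For any $L=o(\sqrt N)$ the fidelity tends to one without polarization. For example, $N=2000$, $L=10$ and $p=0$ give $1-F<2\times10^{-5}$, where Eq. (1) gives $1/2$. At fixed $L$, the error exponent exceeds that of Eq. (1) whenever $p<\sin\theta$.
- For $L=\ell n$ with fixed $0<\ell<p$, the infidelity is exponentially small in $N$. The global flip that saturates Eq. (1) has an infidelity of at least order $1/N$ when read with the same detector. Indeed, each of its outcome probabilities, and hence its fidelity, is at most $\frac12+\frac12|\langle e^{2i\theta J}\rangle|=\frac12+\frac12[1-(1-p^2)\sin^2\theta]^{N/2}$.

There is no contradiction with Eq. (1), which excludes post-processing. Our circuit also does without the separated magnetization spectra on which the scheme of Ref. [5] relies. At $p=0$ both conditional states of each half are maximally mixed.

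The protocol needs no ancillas and no addressing inside the MS. If each half is a chain, it can be implemented exactly with polynomially many collective rotations, uniform nearest-neighbor Ising pulses, and gates on the qubit and its adjacent spin (Appendix A). Equation (7) uses the signs of $\cos\theta J$ and $\sin\theta J$ that the apparatus produces. Appendix A also gives a version with two readings that obeys the update rule $M_\alpha=\sqrt{E_\alpha}$ of Ref. [3], where $E_\alpha=M_\alpha^\dagger M_\alpha$. It too works for all $L=o(\sqrt N)$ and all $p$.

We now ask how well any circuit can perform with the linear detector. For a state $\rho$ of one side, let $D(\rho)=\frac12\|\rho-R\rho R^\dagger\|_1$. If the state entering the detector is $\rho_A\otimes\rho_B$, then every LOCC post-processing satisfies

$$
F\ \le\ \tfrac12\big[1+D(\rho_A)D(\rho_B)\big]. \tag{10}
$$

The trace distance in Ref. [3] measures how well the detector distinguishes two states of the MS. The one in Eq. (10) measures how well each side senses the back-action of the detector. Define

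$$
\delta=\tfrac12\Big[1-\max_{U_A}D\big(U_A\rho_{\rm in}U_A^\dagger\big)\Big],
$$

the least error with which one side can decide whether $R$ was applied. Let $F_{\rm lin}$ be the supremum of $F$ over the evolution and the post-processing. Then for all $n$, $p$ and $L$,

$$
(1-\delta)^2\ \le\ F_{\rm lin}\ \le\ (1-\delta)^2+\delta^2. \tag{11}
$$

Local unitary post-processing suffices for the lower bound. Thus $1-F_{\rm lin}=2\delta\,[1+O(\delta)]$.

To evaluate $\delta$, let $w(K)=\sum_{k>K}c_k$. Let $s_0$ be the value of $s$ at $p=0$, so that there are $G=d(1-s_0)$ good configurations. Then

$$
\sin^2(\theta/2)\,w(G)\ \le\ \delta\ \le\ \tfrac12\,w(G). \tag{12}
$$

Up to a factor $O(L^2)$, the optimal infidelity is therefore the weight of the least likely fraction $s_0\le2\cos^n\theta$ of one half's configurations. This fraction takes the place of the fraction $1/2$ in Eq. (1).

For an unpolarized MS the optimum is explicit. List the numbers $e^{2i\theta m}$, $m=0,\dots,n$, each repeated $2\binom nm$ times, in order around the unit circle as $r_1,\dots,r_{2d}$. Then

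$$
F_{\rm lin}=\frac12+\frac12\Big(\frac1{2d}\sum_{k=1}^d|r_k-r_{k+d}|\Big)^2\ \le\ 1-\tfrac12\cos^N\theta\qquad(p=0). \tag{13}
$$

Together with Eq. (9), this shows that at $p=0$ the fidelity can tend to one if and only if $L=o(\sqrt N)$. Equations (10)–(13) are proved in Appendix B.

Next we let the detector vary. Let $F_{\rm all}$ be the supremum of $F$ when we also optimize over all detectors of resolution $L$, with any number of outcomes. As $n\to\infty$, with $p$ and $L$ depending arbitrarily on $n$,

$$
F_{\rm all}\to1\ \text{ if }\ \frac{L}{pn+\sqrt n}\to0,\qquad
F_{\rm all}\to\frac12\ \text{ if }\ \frac{L}{pn+\sqrt n}\to\infty. \tag{14}
$$

For fixed $0<p<1$ and $L/n\to\ell$, there is a sharp transition at $\ell=p$:

$$
-\frac1n\ln(1-F_{\rm all})\ \to\ I_p(\ell)\qquad(0<\ell<p), \tag{15}
$$

$$
F_{\rm all}\ \to\ \frac12\Big(1+\sin\frac{\pi p}{2\ell}\Big)\qquad(\ell>p). \tag{16}
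$$

The circuit (5) with the linear detector attains both the first limit in Eq. (14) and the exponent in Eq. (15). Appendix C contains the proofs.

Finally, suppose that every spin of the MS relaxes independently for a time $t>0$ between the evolution and the measurement, in a bath of any temperature. Put $\nu=1/(e^{t/T_1}-1)$. Appendix D shows that, for every polarization, evolution and post-processing,

$$
F\le\tfrac12+\theta\sqrt{n\nu}\quad\text{(any detector)},\qquad
F\le\tfrac12+2\theta^2n\nu\quad\text{(linear detector)}. \tag{17}
$$

Keeping $F$ bounded away from $1/2$ with $L\propto N$ thus requires $t=O(T_1/N)$. At a fixed value of $t/T_1$ it requires $L=O(\sqrt N)$, however high the polarization.

In summary, a coarse-grained measurement of a completely unpolarized MS can prepare a Bell state deterministically, with an error exponentially small in $N/L^2$. Polarization serves to extend the usable resolution from order $\sqrt N$ to $pN/2$, and our circuit has the optimal exponent at every fixed fraction of this threshold. We have assumed ideal gates and have not minimized their number. The exact value of $F_{\rm lin}$ within the interval (11) for $p>0$, and the best fidelity attainable under relaxation, remain open.

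## Appendix A: Failure probability and implementation of the circuit

*Proof of Eq. (8).* At $p=0$, $s_0$ is the probability that a symmetric walk stays in $\{-L+1,\dots,L-1\}$ for $n$ steps. The even eigenvectors of its transition matrix are $\cos(j\theta S)$, for odd $j$ from $1$ to $2L-1$. They have eigenvalue $\cos j\theta$, squared norm $L$, and entry sum $(-1)^{(j-1)/2}\cot(j\theta/2)$. Expanding the initial condition in them gives the classical formula [10]

$$
s_0=\frac1L\sum_{j\ \rm odd}(-1)^{(j-1)/2}\cot\frac{j\theta}{2}\,\cos^n j\theta. \tag{A1}
$$

The terms with $j\le L$ alternate in sign and decrease in size, so they sum to at most $\cot(\theta/2)\cos^n\theta$. There are at most $L/2$ other terms, each of size at most $\cos^n\theta$. Hence $s_0\le(4/\pi+1/2)\cos^n\theta\le2\cos^n\theta$.

For general $p$, continue the walk indefinitely and let $\tau_\infty$ be its first passage time to $\pm L$, which is almost surely finite. A path of $j$ steps has probability $2^{-j}(1-p^2)^{j/2}e^{\kappa S_j}$. Pairing each path with its mirror image gives

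$$
{\Pr}_p[\tau_\infty=j]=g(j)\,{\Pr}_0[\tau_\infty=j],\qquad g(j)=\cosh(\kappa L)(1-p^2)^{j/2}.
$$

The function $g$ is non-increasing, and $g(\tau_\infty)$ has mean one under $\Pr_0$. Its conditional mean on the event $\tau_\infty>n$ is therefore at most $\min\{1,g(n)\}$. This proves the first bound. A configuration that is not good has $S_n<L$, so the second bound is Chernoff's inequality.

*Two-qubit gates without ancillas.* The gate $U$ flips spin $j$ exactly when the qubit is in $|1\rangle$ and $|S_i|<L$ for all $i<j$. We perform these flips in the order $j=n,\dots,1$, so each condition involves only spins that have not yet been changed. Symmetric Boolean functions have formulas of logarithmic depth [12]. Each condition therefore has a formula of depth $O(\log n)$ in NOT and two-input AND gates.

We now use Barrington's construction in its one-qubit form [13]. For $W\in SU(2)$, let $W^f$ denote $W$ applied to spin $j$ when the condition $f$ holds. Every $W\in SU(2)$ is a commutator $W_1W_2W_1^{-1}W_2^{-1}$, and

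$$
W^{f\wedge h}=W_1^f\,W_2^h\,(W_1^{-1})^f\,(W_2^{-1})^h,\qquad W^{\neg f}=W\,(W^{-1})^f.
$$

Recursion yields $(i\sigma_x)^f$ with $4^{O(\log n)}$ two-qubit gates. The factors of $i$ multiply $U$ on the right by a diagonal unitary. This leaves the diagonal operator $U^\dagger RU$, and hence Eq. (7), unchanged. The conditional $R^\dagger$ takes $n$ further two-qubit gates.

*Global control.* Following the idea of Ref. [14], let

$$
C=H^{\otimes n}\exp\Big(-\frac{i\pi}{4}\sum_{j=1}^{n-1}\sigma_z^j\sigma_z^{j+1}\Big),
$$

where $H$ is the Hadamard gate and spin 1 is adjacent to the qubit. If the last nontrivial factor of a Pauli string is $\sigma_x^j$ with $j<n$, conjugation by $C$ gives a string ending in $\sigma_x^{j+1}$. Thus $C^{j-1}\sigma_x^1C^{1-j}$ ends in $\sigma_x^j$, and its conjugate by $H^{\otimes n}$ ends in $\sigma_z^j$. By cancelling factors from the far end, every Pauli string is, up to a phase, a product of at most $2n$ of these strings.

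The qubit-controlled version of each of them is a CNOT onto spin 1, conjugated by $O(n)$ global pulses. The inverse Ising pulse is its third power up to a phase, and a controlled phase factor is a gate on the qubit. We thus obtain controlled-$\sigma_x^j$ and controlled-$\sigma_z^j$ with $O(n^2)$ operations. With single-qubit gates on the qubit, these give a swap between the qubit and any spin. Any two-qubit gate on one side therefore costs $O(n^2)$ operations.

*The square-root update rule.* Let $\alpha$ range over the integers modulo $8L$, and put $j=(\alpha-m)\bmod 8L$. Take $\mu_\alpha(m)=L^{-1/2}\sin j\theta$ for $0<j<2L$, and zero otherwise. These amplitudes are non-negative and normalized, and they satisfy Eq. (3) with equality.

Read the detector, apply the gates (5) with barrier $4L$ in place of $L$, read again, and undo the gates. For good configurations and qubit values $a,b$, the gates shift $m$ by $4L(a\oplus b)$ modulo $8L$. The amplitudes thus depend on the qubits only through their parity. The difference of the two readings is at distance less than $2L$ from this shift, so it determines the parity. This is an exact projective parity measurement. Flipping one qubit after an odd result gives $1-F\le4\cos^n(\theta/4)$.

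## Appendix B: Proof of the bounds for the linear detector

We absorb the local rotation $e^{-i\theta J}$ of Eq. (4) into the post-processing, so the measurement operators are $M_\pm=(\mathbb 1\pm R\otimes R)/2$.

*Proof of Eq. (10).* Let $\Lambda_\pm$ be the post-processing channels, and put $X_\pm=\Lambda_\pm^\dagger(|e_+\rangle\langle e_+|)$. Let $\Gamma$ denote transposition on side $B$. As observed by Rains [15],

$$
X_\pm\ge0,\qquad X_\pm^\Gamma\le\tfrac12\mathbb 1. \tag{B1}
$$

Indeed, an LOCC channel has product Kraus operators $A_i\otimes B_i$, and

$$
\tfrac12\mathbb 1-X^\Gamma=\sum_i(A_i\otimes\bar B_i)^\dagger\big(\tfrac12\mathbb 1-|e_+\rangle\langle e_+|^\Gamma\big)(A_i\otimes\bar B_i)\ge0.
$$

Define $\tilde M_\pm=(R\otimes\mathbb 1\pm\mathbb 1\otimes R^\dagger)/2$ and $Y_\pm=\tilde M_\pm(\rho_A\otimes\rho_B^T)\tilde M_\pm^\dagger$. Then $Y_\pm\ge0$ and $\operatorname{Tr}Y_++\operatorname{Tr}Y_-=1$. Write $\rho'=R\rho R^\dagger$. Since $R$ is diagonal,

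$$
4Y_\pm^\Gamma=\rho_A'\otimes\rho_B+\rho_A\otimes\rho_B'\pm\big(R\rho_A\otimes R\rho_B+\text{h.c.}\big).
$$

The measured state has the same cross terms, so

$$
M_\pm(\rho_A\otimes\rho_B)M_\pm^\dagger=Y_\pm^\Gamma+\tfrac14(\rho_A-\rho_A')\otimes(\rho_B-\rho_B'). \tag{B2}
$$

The fidelity is the trace of Eq. (B2) against $X_\pm$, summed over both signs. By Eq. (B1), the two terms $Y_\pm^\Gamma$ together contribute at most $1/2$.

For the remaining term, split each $\rho-\rho'$ into its positive and negative parts, both of trace $D(\rho)$. This gives four positive product operators, two of which enter with a plus sign. By Eq. (B1), the trace of each against $X_\pm$ lies between $0$ and $\frac12D(\rho_A)D(\rho_B)$. Each outcome thus contributes at most $\frac14D(\rho_A)D(\rho_B)$. This proves Eq. (10), and with it the upper bound in Eq. (11).

*The lower bound in Eq. (11).* For a projector $P$ on the $2d$-dimensional space of one side, put $Q=R^\dagger PR$ and $T=P-Q$. Two projectors decompose into common invariant blocks of dimension one or two [16]. Since $P$ and $Q$ have equal rank, the spectrum of $T$ is symmetric about zero. Its $d$ largest eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ are therefore non-negative. From $D(\rho)=\max_P\operatorname{Tr}\rho T$ we obtain

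$$
1-2\delta=\max_P\sum_{k=1}^dc_k\lambda_k. \tag{B3}
$$

Some maximizer has rank $d$. To see this, note that replacing $P$ by $\mathbb 1-P$ preserves the spectrum of $T$, so we may assume that the rank is at least $d$. If it is larger, the ranges of $P$ and $Q$ share a unit vector $v$, and $Tv=0$. Removing $v$ from $P$ replaces $T$ by

$$
T-vv^\dagger+R^\dagger vv^\dagger R\ \ge\ T-vv^\dagger.
$$

The right side has the same positive eigenvalues as $T$, so none of $\lambda_1,\dots,\lambda_d$ decreases. We repeat this until the rank is $d$.

At rank $d$ the one-dimensional blocks pair up. The space then splits into $d$ orthogonal planes, in each of which $P$ and $Q$ have rank one. In plane $k$ the operator $T$ has eigenvalues $\pm\lambda_k$. Choose a unit vector $u_k$ there whose Bloch vector points along the difference of those of $P$ and $Q$, or is perpendicular to them if they coincide. Then

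$$
\|Pu_k\|^2=\|(\mathbb 1-Q)u_k\|^2=\frac{1+\lambda_k}{2}=:\beta_k^2.
$$

The vectors $Pu_k/\beta_k$ form an orthonormal basis of the range of $P$. The vectors $(\mathbb 1-P)Ru_k/\beta_k=R(\mathbb 1-Q)u_k/\beta_k$ form one of its kernel. Let $V$ be the unitary that sends these two bases to $|0,k\rangle$ and $|1,k\rangle$. For some vectors $\xi_k$ and $\zeta_k$,

$$
Vu_k=\beta_k|0,k\rangle+|1\rangle\xi_k,\qquad VRu_k=\beta_k|1,k\rangle+|0\rangle\zeta_k.
$$

Let each side prepare $\sum_kc_ku_ku_k^\dagger$ and apply $V$ after the measurement. The component of $(V\otimes V)M_\pm(u_k\otimes u_l)$ along $(|00\rangle\pm|11\rangle)/\sqrt2$ is

$$
\frac{1}{2\sqrt2}\Big[2\beta_k\beta_l|k,l\rangle\pm(\xi_k\otimes\xi_l+\zeta_k\otimes\zeta_l)\Big].
$$

By the parallelogram law, the two squared norms sum to at least $\beta_k^2\beta_l^2$. After the sign is corrected by $\sigma_z$, we have $F\ge(\sum_kc_k\beta_k^2)^2=(1-\delta)^2$.

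*Proof of Eq. (12).* For the upper bound, permute the configurations so that the $G$ most likely ones become good, and then apply the gate (5). The operator $U^\dagger RU$ is diagonal, so Eq. (6) gives $D\ge1-w(G)$.

The lower bound uses a dimension count that we need again in Appendix C. Let $\rho$ be any unitary rotation of $\rho_{\rm in}$, and let $\mathcal W$ be a subspace of codimension $K$. Write $\rho=\sum_k(c_k-c_{k+1})P_k$, where $P_k$ projects onto the first $k$ eigenvectors and $c_{d+1}=0$. The range of $P_k$ meets $\mathcal W$ in dimension at least $k-K$. Hence $\rho$ is a mixture of pure states in which vectors of $\mathcal W$ have total weight at least

$$
\sum_{k>K}(c_k-c_{k+1})(k-K)=w(K). \tag{B4}
$$

Let $\mathcal W$ be spanned by the basis states for which $S_n$ lies in $[-L,L)$ modulo $4L$. All configurations that are not good lie in this window. For good $x$ the flip changes $S_n$ by $\pm2L$, so exactly one of $x$ and $\bar x$ lies in it. Counting the qubit, $\mathcal W$ has codimension $G$.

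On $\mathcal W$ the eigenvalues of $R=e^{i\theta(n-S_n)}$ lie on an arc of length $2\theta(L-1)=\pi-2\theta$. Every unit vector $u\in\mathcal W$ thus has $|\langle u|R|u\rangle|\ge\sin\theta$, and so $D(uu^\dagger)\le\cos\theta$. Convexity of $D$ gives $D(\rho)\le1-(1-\cos\theta)w(G)$, as required.

*Proof of Eq. (13).* At $p=0$ the state of one side is $P/d$ for a projector $P$ of rank $d$. Its trace distance is $D=\|Z\|_1/2d$, where $Z=i[P,R]$.

Write $Z=W|Z|$ with $W$ unitary, and let $\Sigma_\phi=\operatorname{sgn}\mathrm{Re}(e^{i\phi}W)$, where Re denotes the Hermitian part. Integrating on each eigenvector of $W$ gives $\int_0^{2\pi}e^{i\phi}\Sigma_\phi\,d\phi=4W^\dagger$. With $H_\phi=\mathrm{Re}(e^{i\phi}R)$ we have $\mathrm{Re}(e^{i\phi}Z)=i[P,H_\phi]$. Therefore

$$
4\|Z\|_1=\int_0^{2\pi}\operatorname{Tr}\big[\Sigma_\phi\,\mathrm{Re}(e^{i\phi}Z)\big]d\phi\ \le\ \int_0^{2\pi}\big\|[P,H_\phi]\big\|_1\,d\phi. \tag{B5}
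$$

Let $h$ be a median eigenvalue of $H_\phi$. Then $[P,H_\phi]=\frac12[2P-\mathbb 1,H_\phi-h]$, and $2P-\mathbb 1$ is unitary. The $d$ largest eigenvalues of $H_\phi$ can be taken to have cyclically consecutive indices, so they include exactly one index from each pair $\{k,k+d\}$. It follows that

$$
\big\|[P,H_\phi]\big\|_1\le\|H_\phi-h\|_1=\sum_{k=1}^d\big|\mathrm{Re}\,e^{i\phi}(r_k-r_{k+d})\big|.
$$

Inserting this in Eq. (B5) gives $D\le\bar b:=\frac1d\sum_kb_k$, where $b_k=\frac12|r_k-r_{k+d}|$. By Eq. (10), $F_{\rm lin}\le\frac12(1+\bar b^2)$.

To attain this value, let $v_k$ be orthonormal eigenvectors of $R$ with eigenvalues $r_k$. Each side prepares the uniform mixture of the $d$ vectors $u_k=(v_k+v_{k+d})/\sqrt2$. After the collective measurement, each side determines which plane $\mathrm{span}(v_k,v_{k+d})$ it occupies and announces the result.

The remaining vector $M_\pm(u_k\otimes u_l)$ has a $2\times2$ coefficient matrix whose determinant has modulus $b_kb_l/4$. Rotating its Schmidt bases onto the qubits gives an unnormalized fidelity $\frac12\|M_\pm(u_k\otimes u_l)\|^2+\frac14b_kb_l$. Summing over both outcomes and averaging over $k,l$ yields $\frac12(1+\bar b^2)$.

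The inequality in Eq. (13) follows from concavity:

$$
\cos^n\theta=\frac{|\operatorname{Tr}R|}{2d}\le\frac1d\sum_k\sqrt{1-b_k^2}\le\sqrt{1-\bar b^2}.
$$

## Appendix C: Proof of the limits for all detectors

Extend $\vec\mu(m)$ to real $m\in[0,N]$ along great circles of the real unit sphere. By Eq. (3), the angle between $\vec\mu(m)$ and $\vec\mu(m')$ is at most $\theta|m-m'|$. For pure inputs $a$ and $b$ on the two sides, the state before the apparatus is read is

$$
\Psi=\sum_{m,m'}\Pi_A(m)a\otimes\Pi_B(m')b\otimes\vec\mu(m+m'). \tag{C1}
$$

Assign the apparatus to side $B$. Everything that follows is then LOCC. Replacing $\vec\mu(m+m')$ by $\vec\mu(m_0+m')$, for a fixed $m_0\in[0,n]$, gives a product state $\Psi_0$. This state yields fidelity at most $1/2$.

Suppose that $a$ is supported on excitation numbers in an interval of length $\Delta\le L$, and take $m_0$ at its center. Then $\mathrm{Re}\langle\Psi_0|\Psi\rangle\ge\cos(\theta\Delta/2)$. The Bures angle cannot increase under the remaining operations and the final test for $|e_+\rangle$. Hence $\arcsin\sqrt F\le\pi/4+\theta\Delta/2$, that is,

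$$
F\le\tfrac12(1+\sin\theta\Delta). \tag{C2}
$$

By linearity this holds for any state of side $B$ and any mixture of such vectors $a$.

Now let $\rho_A$ be arbitrary, with weight $\eta$ on the subspace $|S_n|>\Delta$. It is within trace distance $\sqrt\eta$ of its normalized projection onto $|S_n|\le\Delta$. Since $S_n=n-2J_A$, Eq. (C2) applies to this projection, and

$$
F\le\tfrac12(1+\sin\theta\Delta)+\sqrt\eta. \tag{C3}
$$

We use the standard binomial estimates [17]. For $0<z<1$, at most $2d\,e^{-nI_0(z)}$ configurations have $|S_n|\ge zn$. The configurations with one given value $S_n=zn+O(1)$ number $d\,e^{-nI_0(z)+o(n)}$. They are equally likely, and their total probability is $e^{-nI_p(z)+o(n)}$.

*Proof of Eq. (15).* Equation (8) shows that the exponent is attained. For the converse, take $\mathcal W$ to be the subspace $-L\le S_n<L$. Its codimension is $K\le4d\,e^{-nI_0(L/n)}$, and on it Eq. (C2) holds with $\Delta=L-1$. By Eq. (B4),

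$$
1-F_{\rm all}\ \ge\ \sin^2(\theta/2)\,w(K).
$$

Fix $0<z<\ell$. For large $n$, more than $2K$ configurations share one value $S_n=zn+O(1)$. At least half of them lie outside the $K$ most likely configurations, so $w(K)\ge e^{-nI_p(z)+o(n)}$. The factor $\sin^2(\theta/2)$ is of order $n^{-2}$. Letting $z\to\ell$ completes the proof.

*Proof of Eq. (16).* Fix $p<z<\min(1,\ell)$ and take $\Delta=zn$. The weight $\eta$ is at most the sum of the $4d\,e^{-nI_0(z)}$ largest $c_k$. Outside a set of vanishing total probability, every configuration has probability $d^{-1}e^{nI_0(p)+o(n)}$. Since $I_0(p)<I_0(z)$, we get $\eta\to0$ uniformly in $U_A$. Equation (C3) with $z\to p$ gives the upper bound.

To attain it, let each qubit conditionally flip its whole half, and undo the flips after the measurement. Put $\chi=\pi p/2\ell$ and use the detector

$$
\vec\mu(m)=\big(\cos\vartheta(m),\ \sin\vartheta(m)\big),\qquad \vartheta(m)=\frac\pi4-\frac\chi2+\theta|m-n|,
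$$

which satisfies Eq. (3). The whole circuit is diagonal in the computational basis. By the law of large numbers, $\vartheta$ tends in probability to $\pi/4-\chi/2$ for both odd states of the qubits, and to $\pi/4+\chi/2$ for both even states. Flipping one qubit after outcome 0 gives $F\to\cos^2(\pi/4-\chi/2)=\frac12(1+\sin\chi)$.

*Proof of Eq. (14).* For the first limit it suffices to consider subsequences on which $p\sqrt n$ is bounded or diverges. If it is bounded, then $L=o(\sqrt n)$ and Eq. (9) applies. If it diverges, then $L=o(pn)$, and Eq. (8) applies with $nI_p(L/n)\ge(pn-L)^2/2n\to\infty$.

For the second limit, choose $\Delta$ such that $\Delta/(pn+\sqrt n)\to\infty$ and $\Delta/L\to0$. The relative entropy of $\rho_A$ with respect to the maximally mixed state is $\ln2+nI_0(p)\le\ln2+np^2$. In the maximally mixed state, the event $|S_n|>\Delta$ has probability at most $2e^{-\Delta^2/2n}$. Monotonicity of the relative entropy under this two-outcome test gives

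$$
\eta\Big(\frac{\Delta^2}{2n}-\ln2\Big)\le np^2+2\ln2.
$$

Thus $\eta\to0$, and Eq. (C3) gives $\limsup F_{\rm all}\le1/2$. The value $1/2$ is reached by preparing $|00\rangle$.

## Appendix D: Proof of the relaxation bound

We use a purification of the noise, as in noisy metrology [18]. Put $\gamma=1-e^{-t/T_1}$, so that $\nu=(1-\gamma)/\gamma$. Thermal relaxation of a spin is a random choice between amplitude damping toward $|0\rangle$ and toward $|1\rangle$, each of strength $\gamma$. Fix these choices for all the spins.

Damping toward $|0\rangle$ is described by an isometry into the spin and a bath qubit,

$$
W|0\rangle=|0,0\rangle,\qquad W|1\rangle=\sqrt{1-\gamma}\,|1,0\rangle+\sqrt\gamma\,|0,1\rangle.
$$

Let $\hat x$ and $\hat e$ be the excitations of the spin and of the bath qubit, and put $O=\hat x-\nu\hat e$. Direct calculation gives $W^\dagger OW=0$ and $W^\dagger O^2W=\nu|1\rangle\langle1|\le\nu\mathbb 1$. For damping toward $|1\rangle$, the operator $O=\hat x-1+\nu\hat e$ likewise has $W^\dagger OW=0$ and $W^\dagger O^2W\le\nu\mathbb 1$.

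Cross terms between different spins therefore vanish, and $\langle(\sum_jO_j)^2\rangle\le n\nu$ for every input state of one side. Measuring the bath qubits turns $\sum_jO_j$ into $J_A$ minus a known number. Hence the relaxed state is a mixture of pure states whose variances $\mathrm{Var}(J_A)$ average to at most $n\nu$.

For each such pure state $a$, take $m_0=\langle J_A\rangle$ in the product state $\Psi_0$ defined after Eq. (C1). Then $\|\Psi-\Psi_0\|\le\theta\sqrt{\mathrm{Var}(J_A)}$, and this norm bounds the trace distance between the two states. Averaging and using the concavity of the square root gives the first bound in Eq. (17).

Similarly, $D(aa^\dagger)\le\|(R-e^{2i\theta m_0})a\|\le2\theta\sqrt{\mathrm{Var}(J_A)}$. By convexity, $D\le2\theta\sqrt{n\nu}$ on each side. Equation (10) then gives the second bound.
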